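\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Proof}{\leftline{\bf Proof}\medskip}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\begin{document}
\title{On the Borwein--Choi Conjecture for Most Lengths\footnote{{\em 2020
Mathematics Subject Classification.} Primary 11C08; Secondary 11R09, 11N25.
{\em Key words and phrases.} Autocorrelation, cyclotomic polynomial,
Littlewood polynomial, root squaring, set of multiples.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borwein and Choi conjectured an explicit factorization for every polynomial
with coefficients $\pm1$ whose zeros all lie on the unit circle.
Published results establish it for odd lengths, but for even lengths only
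on a set of density zero. We show that a counterexample of length $N$
forces certain additive relations among the divisors of $N/2$.
It follows that the conjecture holds for a set of lengths of lower density
greater than $0.98$. There is no restriction on the number of prime factors
of $N$ or on the power of $2$ dividing $N$.
The conjecture in full remains open.
\end{abstract}

\section{Introduction}

For a prime $p$, the cyclotomic polynomial
\[ \Phi_p(x) = 1 + x + \cdots + x^{p-1} \]
has all its zeros on the unit circle. So does every product
\begin{equation}
P(x) = \pm\Phi_{p_1}(\pm x)\,\Phi_{p_2}(\pm x^{p_1})\cdots
       \Phi_{p_r}(\pm x^{p_1\cdots p_{r-1}}),          \label{eq:standard}
\end{equation}
where the primes $p_i$ may be repeated. We call such a product
{\em standard}. It has $N = p_1\cdots p_r$ coefficients, each equal to $\pm1$.

A {\em Littlewood polynomial} of {\em length} $N$ is a polynomial of degree
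$N-1$ with coefficients $\pm1$. It is called {\em cyclotomic} if all its zeros
lie on the unit circle, or equivalently if its Mahler measure is~$1$.
Borwein and Choi~\cite{BC} conjectured in 1999 that every cyclotomic Littlewood
polynomial is standard. Let us call $N$ {\em exceptional} if there is a
counterexample of length~$N$.

Borwein and Choi proved that $N$ is not exceptional if it is odd or a power
of~$2$. After work of Thangadurai~\cite{Th}, Akhtari and Choi~\cite{AC} treated
lengths $N=2^ip^j$ with a single odd prime factor, and also polynomials without
repeated zeros. Hong and Cao~\cite{HC} obtained several of these cases by
another method. The form~(\ref{eq:standard}) is the basis of the $L_q$ norm
estimates in~\cite{BCF,Er}, which are stated in~\cite{Er} as theorems for odd
length and as conjectures for even length. The even lengths settled in these
papers have density zero.

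Our main result is Theorem~\ref{thm:density}: {\em the exceptional lengths have
upper density less than $1/50$.} We deduce it from
Theorem~\ref{thm:divisors}, which gives a necessary condition on the divisors of
an exceptional length. That in turn rests on Theorem~\ref{thm:key}, which
excludes a minimal counterexample under a hypothesis that we call Condition~G.
We have not been able to remove this hypothesis, so we do not prove the whole
conjecture. Every multiple of an exceptional length is exceptional (see the
remark after Lemma~\ref{lem:product}). Thus the conjecture is equivalent to the
statement that $1/50$ can be replaced by every positive number.

We work with the rational functions
\[ u_n(x) = \frac{1-x^n}{1+x^n} = 1 - 2x^n + 2x^{2n} - \cdots \qquad (n\ge1). \]
By a {\em product} we shall always mean a finite product
\begin{equation}
F(x) = \prod_{n} u_n(x)^{c_n} = 1 + \sum_{k\ge1} f_kx^k      \label{eq:F}
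\end{equation}
with integer exponents $c_n$. The series determines $c_1,c_2,\ldots$ in turn,
and we put
\[ D = D(F) = \{n : c_n \mbox{ is odd}\}. \]
For a finite set $D$ of positive integers, let $S(D)$ be the set of integers
that are divisible by an odd number of elements of $D$. This set is periodic
and symmetric about~$0$. Since $u_n^{\pm1} \equiv 1+2\sum_{j\ge1}x^{jn} \pmod 4$,
we have, for $k\ge1$,
\begin{equation}
f_k \equiv \begin{cases} 2 \pmod 4 & \mbox{if } k\in S(D),\\
                         0 \pmod 4 & \mbox{otherwise.}\end{cases} \label{eq:mod4}
\end{equation}

We say that a product $F$ is {\em flat} if $f_k\in\{0,\pm2\}$ for all $k\ge1$.
In that case $f_k\ne0$ iff $k\in S(D)$. We say that $F$ is {\em alternating} if
all coefficients of $F(x)/(1-x)$ are $\pm1$. Equivalently, $F$ is flat and its
nonzero coefficients after the constant term are $-2,2,-2,\ldots$\,.
A {\em chain} is a set of positive integers totally ordered by divisibility.
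The mean value of a periodic sequence $(z_k)_{k\ge1}$ is written $\mean{z_k}$.

Graeffe's root-squaring map $F(x)\mapsto F(x)F(-x)$ was applied to this problem
in~\cite{BC}, and Lemmas~\ref{lem:product} and~\ref{lem:first} below recast
arguments from~\cite{BC,HC}. The further ingredient is that $F(x)F(-x)$ is
a square, which gives exact identities between autocorrelations. Together
with~(\ref{eq:mod4}), these force equality in certain inequalities.

\section{A Condition for Standard Form}
\label{sec:cond}

The first Lemma translates the conjecture into a statement about $D(F)$.
Its first assertion is a form of the description of cyclotomic polynomials with
odd coefficients in~\cite{BC}; compare the $E$-transformations of~\cite{HC}.

\begin{lemma}\label{lem:product}
Let $P$ be a cyclotomic Littlewood polynomial of length $N$ with $P(0)=1$. Then
\[ F(x) = \frac{(1-x)P(x)}{1-x^N} \]
is an alternating product, and $c_n=0$ unless $n\mid N$. Moreover, $P$ is
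standard iff $D(F)$ is a chain.
\end{lemma}

\Proof
Write $N=2^tM$ with $M$ odd. By Kronecker's theorem, the irreducible factors of
$(1-x)P(x)$ are cyclotomic polynomials $\Phi_n$. Modulo~$2$ we have
\[ (1-x)P(x) \equiv 1-x^N \equiv \prod_{d\mid M}\Phi_d^{2^t}, \qquad
   \Phi_{2^jd}\equiv\Phi_d^{2^{j-1}} \quad (d \mbox{ odd},\ j\ge1), \]
and the $\Phi_d$ with $d$ odd are pairwise coprime modulo~$2$. Comparing
multiplicities shows that $F$ is, up to sign, obtained by multiplying integer
powers of the functions
\[ \frac{\Phi_{2^jd}}{\Phi_d^{2^{j-1}}}
   = \pm\prod_{n\mid d}
   \left(\frac{1+x^{2^{j-1}n}}{(1-x^n)^{2^{j-1}}}\right)^{\mu(d/n)},
   \qquad d\mid M,\quad 1\le j\le t+1. \]
The identities $1+x^k=(1-x^k)/u_k$ and $1-x^{2k}=(1-x^k)^2/u_k$ express each
factor on the right in terms of the $u_k$ with $k\mid 2^{j-1}n$, and these $k$
divide $N$. As $F(0)=1$, we obtain~(\ref{eq:F}). The series
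$F(x)/(1-x)=P(x)/(1-x^N)$ has coefficients $s_k=\pm1$, so $F$ is alternating.

The sequence $(s_k)$ changes sign exactly at the positive elements of $S(D)$.
Hence
\begin{equation}
s_k = \prod_{n\in D}(-1)^{\lfloor k/n\rfloor} \qquad (k\ge0). \label{eq:signs}
\end{equation}
Given $N=p_1\cdots p_r$, put $n_i=p_1\cdots p_i$ for $0\le i\le r$, and let
\[ k_i = \lfloor k/n_{i-1}\rfloor - p_i\lfloor k/n_i\rfloor
   \qquad (1\le i\le r) \]
be the mixed radix digits of $k \bmod N$. Then~(\ref{eq:standard}) says that
$s_k=\prod\varepsilon_i^{k_i}$ for some signs~$\varepsilon_i$.
If this holds, then $D\subseteq\{n_0,\ldots,n_r\}$, because the functions
$k\mapsto\lfloor k/n\rfloor$ are linearly independent modulo~$2$.
Conversely, if $D$ is a chain, we can order the $p_i$ so that
$D\subseteq\{n_0,\ldots,n_r\}$. For $0\le k<N$, each $\lfloor k/n_i\rfloor$ is a
fixed integer combination of the digits, so~(\ref{eq:signs}) has the required
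form. \QED

For example, $P(x)=1+x-x^2-x^3$ gives $F=u_2$. Note that $F$ is unchanged if
$P(x)$ is multiplied by $1+x^N+\cdots+x^{(h-1)N}$ and $N$ is replaced by $hN$.
Thus multiples of exceptional lengths are exceptional.

The next Lemma corresponds to the calculation with Newton's identities that
settles odd lengths in~\cite{BC}; see also~\cite[Lemma~3.7]{HC}.

\begin{lemma}\label{lem:first}
Let $F\ne1$ be a flat product. Then $D\ne\emptyset$, and $\gcd D$ divides every
$n$ with $c_n\ne0$. Suppose that $n=\min D$, that $\lambda\mid n$, and that $n'$
is the least element of $D$ not divisible by $\lambda$. Then $c_{n+n'}\ne0$.
\end{lemma}

\Proof
If $k$ is the least index with $c_k\ne0$, then $f_k=-2c_k$, so $c_k=\pm1$ and
$k\in D$. The same holds if $k$ is the least such index outside
$\lambda\mathbb{Z}$, for any given $\lambda$. This proves the first two
assertions.

For the last, write $F=F_1F_2$, where $F_1$ collects the factors $u_k^{c_k}$
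with $\lambda\mid k$. Then $F_1$ is a series in $x^\lambda$ beginning with
$1-2c_nx^n$, and
\[ F_2 \equiv 1-2\sum_{k\ge n',\ \lambda\nmid k}c_kx^k \pmod{x^{2n'}}. \]
Since $n+n'<2n'$, we get $f_{n+n'}=4c_nc_{n'}-2c_{n+n'}$. Here
$|4c_nc_{n'}|=4$ and $|f_{n+n'}|\le2$. \QED

We now separate odd and even indices. For a flat product $F$, let $A$ and $B$
be the sets of odd and of even elements of $D$. Put
\[ \cA=S(A), \qquad \cB=S(B), \qquad \cS=S(D), \]
so that $\cS$ is the symmetric difference of $\cA$ and $\cB$. Let $\alpha$ and
$\beta$ be the indicator functions of $\cA$ and $\cB$. The function $\alpha$ has
an odd period, and all elements of $\cB$ are even. Define
\[ E(x) = \prod_{n\ \mathrm{even}} u_n(x)^{c_n} = 1+\sum_{k\ge1}e_kx^k . \]
Since $u_n(-x)$ equals $1/u_n(x)$ for odd $n$ and $u_n(x)$ for even $n$,
\begin{equation}
F(x)F(-x) = E(x)^2 .                                   \label{eq:graeffe}
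\end{equation}

Our first use of~(\ref{eq:graeffe}) is a comparison of sums of squares of
coefficients, in the manner of Ljunggren~\cite{Lj}.

\begin{lemma}\label{lem:corr}
Let $F$ be a flat product. Then $(f_k)_{k\ge1}$ and $(e_k)_{k\ge1}$ are periodic,
and
\begin{equation}
\mean{e_ke_{k+h}} = (-1)^{|A|}\mean{(-1)^kf_kf_{k+h}} \qquad (h\ge0).
                                                       \label{eq:corr}
\end{equation}
The product $E$ is flat. If $|A|$ is even then $\cA\cap\cB=\emptyset$, and if
$|A|$ is odd then $\cB\subseteq\cA$.
\end{lemma}

\Proof
Let $L$ be an even positive integer divisible by $2n$ whenever $c_n\ne0$. The
poles of $F$ are $L$-th roots of unity, and they are simple because the $f_k$
are bounded. Also $F(\infty)=\pm1$. Thus $F_L=(1-x^L)F$ is a polynomial, with
coefficients $1,f_1,\ldots,f_{L-1},\pm1$. The square of $E_L=(1-x^L)E$ is
$F_L(x)F_L(-x)$, so $E_L$ is a polynomial too, with coefficients
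$1,e_1,\ldots,e_{L-1},\pm1$. This proves periodicity.

From $u_n(1/x)=-u_n(x)$ and~(\ref{eq:graeffe}) we obtain
\[ E_L(x)E_L(1/x) = (-1)^{|A|}F_L(x)F_L(-1/x). \]
Compare coefficients of $x^h$, divide by $L$, and let $L\to\infty$. The result
is~(\ref{eq:corr}).

Now take $h=0$. We have $f_k^2=4(\alpha(k)+\beta(k)-2\alpha(k)\beta(k))$, and
$\mean{(-1)^k\alpha(k)}=0$ because $\alpha$ has an odd period.
By~(\ref{eq:mod4}) for $E$, we have $e_k^2\ge4\beta(k)$. Therefore
\[ 4\mean{\beta(k)} \le \mean{e_k^2}
   = 4\mean{\beta(k)(-1)^{|A|+\alpha(k)}} \le 4\mean{\beta(k)} . \]
Equality must hold term by term. Thus $e_k^2=4\beta(k)$, and
$\alpha(k)\equiv|A|\pmod2$ whenever $k\in\cB$. \QED

Our second use of~(\ref{eq:graeffe}) concerns terms of low degree. We split $F$
into its even and odd parts, and look for an exponent at which a cross term has
almost nothing to cancel it. Brent~\cite{Br} uses this device for a
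root-squaring congruence modulo~$4$.

\begin{lemma}\label{lem:local}
Let $F$ be a flat product with $A\ne\emptyset$, and let $m=\min A$. Then
$f_k=e_k$ for all even $k$ with $0<k<2m$.

Suppose also that $\lambda\mid m$ and $\lambda\nmid\gcd D$. Let $j$ and $l$ be
the least elements of $A$ and $B$, respectively, that are not divisible by
$\lambda$, with the value $\infty$ if there is no such element. Then either
\[ j=m+l<\infty \qquad\mbox{or}\qquad \min(m+j,\,2m+l)\in\cB\setminus\cA . \]
\end{lemma}

\Proof
Write $F=E+2V+2W$, where $V$ is an even series and $W$ is an odd series. Both
have integer coefficients and no constant term. By~(\ref{eq:graeffe}),
\begin{equation}
V = W^2 - V(E-1) - V^2 .                               \label{eq:VW}
\end{equation}
For odd $k$, the coefficient $W_k$ is $\pm1$ if $k\in\cA$, and $0$ otherwise.
So $W$ begins with $\pm x^m$ and $V$ begins with $x^{2m}$. This is the first
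assertion.

The least exponent outside $\lambda\mathbb{Z}$ is $j$ for $W$, and $l$ for $E$
(which is flat by Lemma~\ref{lem:corr}). Put $k=\min(m+j,2m+l)$. This number is
finite and not divisible by $\lambda$. Induction on the exponent
in~(\ref{eq:VW}) shows that $V$ has no exponent outside $\lambda\mathbb{Z}$
below $k$. Hence the only possible contributions to $V_k$ are $2W_mW_j=\pm2$,
if $k=m+j$, and $-e_l=\pm2$, if $k=2m+l$.

Unless $j=m+l$, exactly one of these occurs, and $f_k-e_k=2V_k=\pm4$. Then $f_k$
and $e_k$ are both nonzero. So $k$ lies in $\cS\cap\cB=\cB\setminus\cA$. \QED

Call a product $F\ne1$ {\em reduced} if it is flat, $\gcd D=1$, and
$1\notin D$. In this case $D$ is not a chain.

\begin{lemma}\label{lem:reduced}
Let $F$ be reduced. Then $A$ and $B$ are nonempty. With $m=\min A$ and
$\Lambda=\gcd B$, the following hold.
\begin{enumerate}
\item[(i)] $m>1$ and $\gcd(m,\Lambda)=1$.
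\item[(ii)] $|A|$ is even, so $\cS$ is the disjoint union of $\cA$ and $\cB$.
\item[(iii)] If $\Lambda>2$ and $p$ is a prime factor of $m$, then $A$ has an
element coprime to $p\Lambda$.
\end{enumerate}
\end{lemma}

\Proof
Clearly $A\ne\emptyset$ and $m>1$. Apply Lemma~\ref{lem:local} with $\lambda=p$,
any prime factor of $m$. In either alternative, $B$ has an element not divisible
by $p$. This proves that $B\ne\emptyset$, and gives~(i).

If $|A|$ were odd, we would have $\cB\subseteq\cA$, so the first alternative
$j=m+l$ would hold. But $l\in\cB\subseteq\cA$, so some element of $A$ divides
$l$, and therefore $j\le l$. This contradiction proves~(ii).

If $\Lambda>2$, then $\Lambda\nmid2m$ by~(i), so $2m+l\notin\cB$. Hence $j=m+l$
or $m+j\in\cB$. In both cases $j\equiv\pm m\pmod\Lambda$, and $j$ is coprime to
$p\Lambda$. \QED

For a reduced product we define
\begin{equation}
g = \min\{\gcd(n,d) : n\in A,\ d\in B\}.               \label{eq:g}
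\end{equation}
This is an odd number.

\medskip
\leftline{\bf Condition G}
\medskip

A reduced product satisfies Condition~G if $\gcd(n,n')\ge g$ for all
$n,n'\in A$.

\medskip
In particular, Condition~G holds if $g=1$.

\begin{theorem}\label{thm:key}
No reduced alternating product satisfies Condition~G.
\end{theorem}

\Proof
Suppose that $F$ is reduced and alternating, and satisfies Condition~G. The
difference between a point of $\cA$ and a point of $\cB$ is a nonzero multiple
of one of the odd numbers in~(\ref{eq:g}). Together with Condition~G, this gives
two spacing rules.
\begin{enumerate}
\item[(a)] A point of $\cA$ and a point of $\cB$ are at distance at least $g$.
If their distance is even, it is at least $2g$.
\item[(b)] Distinct points of $\cA$ are at distance at least $g$.
\end{enumerate}

\noindent{\em Step 1: the correlations up to distance $2g$.}
For periodic functions $\phi,\psi,\chi$, write
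\[ [\phi,\psi,\chi] = \mean{\phi(k)\psi(k+g)\chi(k+2g)} . \]
Let $h$ be even, with $2\le h\le2g$. Let $\rho_k$ and $\sigma_k$ be the numbers
of points of $\cA$ and of $\cB$ strictly between $k$ and $k+h$. As $F$ is
alternating,
\[ f_kf_{k+h} = -4(-1)^{\rho_k+\sigma_k} \qquad \mbox{if } k,\,k+h\in\cS, \]
and otherwise $f_kf_{k+h}=0$. We divide $\mean{(-1)^kf_kf_{k+h}}$ into three
parts.

First suppose that $k,k+h\in\cA$. The sequence
$\alpha(k)\alpha(k+h)(-1)^{\rho_k}$ has an odd period, so these terms would
contribute zero if $\sigma_k$ were replaced by $0$. By~(a), $\sigma_k\ne0$ only
when $h=2g$ and $k+g\in\cB$. Then $k$ is odd, $\rho_k=0$ and $\sigma_k=1$. The
contribution is thus $0$ for $h<2g$, and $-8[\alpha,\beta,\alpha]$ for $h=2g$.

Next suppose that one of $k,k+h$ is in $\cA$ and the other in $\cB$. Then $k$ is
even, and (a) gives $h=2g$ and $\sigma_k=0$. By (a) and (b), the only possible
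point of $\cA$ in between is the midpoint, so $\rho_k=\alpha(k+g)$. Reflection in
$0$ exchanges the two orders of the endpoints. The contribution for $h=2g$ is
therefore $-8[\beta,1-2\alpha,\alpha]$.

Finally suppose that $k,k+h\in\cB$, so $k$ is even. By~(a), $\rho_k\ne0$ only
when $h=2g$ and $k+g\in\cA$. Then $\rho_k=1$ and $\sigma_k=0$. The contribution
is $-4\mean{\beta(k)\beta(k+h)(-1)^{\sigma_k}}$, with an additional
$8[\beta,\alpha,\beta]$ if $h=2g$.

Define
\begin{equation}
\delta_h = \mean{\beta(k)\beta(k+h)\left(e_ke_{k+h}+4(-1)^{\sigma_k}\right)} .
                                                       \label{eq:delta}
\end{equation}
Since $|A|$ is even and $E$ is flat, (\ref{eq:corr}) now gives $\delta_h=0$ for
$h<2g$, and
\begin{equation}
\delta_{2g} = -8\left([\alpha,\beta,\alpha]+[\beta,1-2\alpha,\alpha]
              -[\beta,\alpha,\beta]\right).            \label{eq:delta2g}
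\end{equation}

\medskip\noindent{\em Step 2: a symmetry.}
Let $d,n,n'$ be positive integers with $n,n'$ odd. Assign them, in any order, to
the three numbers $k,k+g,k+2g$, and require each to divide the number assigned
to it. Their pairwise greatest common divisors are odd. By the Chinese remainder
theorem, the system is soluble iff these all divide $g$, and the solutions then
have density $1/\mathrm{lcm}(d,n,n')$. So the density does not depend on the
order.

By inclusion and exclusion, $\alpha$ and $\beta$ are integer combinations of
indicator functions of sets $n\mathbb{Z}$, and only odd $n$ occur for $\alpha$.
It follows that
\[ [\alpha,\beta,\alpha]=[\beta,\alpha,\alpha], \qquad
   [\beta,1,\alpha]=[\beta,\alpha,1]. \]
As $\cA$ and $\cB$ are disjoint, (\ref{eq:delta2g}) becomes
\begin{equation}
\delta_{2g} = -8\,[\beta,\,\alpha,\,1-\alpha-\beta] \le 0 . \label{eq:negative}
\end{equation}

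\medskip\noindent{\em Step 3: the case of equality.}
We claim that
\begin{equation}
e_ke_{k'}<0 \quad\mbox{for consecutive positive elements $k<k'$ of $\cB$ with }
k'-k\le2g.                                             \label{eq:Ealt}
\end{equation}
Let $h\le2g$ be even, and assume the claim for distances less than $h$. Then the
terms of~(\ref{eq:delta}) with $\sigma_k>0$ vanish. Those with $\sigma_k=0$ are
nonnegative. Since $\delta_h\le0$, they vanish too, which is the claim for
distance $h$. This proves~(\ref{eq:Ealt}), and shows that $\delta_{2g}=0$.
From~(\ref{eq:negative}) and reflection in $0$ we conclude, for either choice of
sign, that
\begin{equation}
k\in\cB,\quad k\pm g\in\cA \quad\Longrightarrow\quad k\pm2g\in\cS .
                                                       \label{eq:next}
\end{equation}

Call a triple $(X,Y,Z)$ of positive integers {\em admissible} if $Y$ is odd,
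$X$ and $Z$ are even, exactly one of $X,Z$ is divisible by $4$, no odd prime
divides two of $X,Y,Z$, and $3\mid XYZ$. For an admissible triple,
\begin{equation}
gX\in\cB,\quad gY\in\cA \quad\Longrightarrow\quad gZ\in\cS . \label{eq:triple}
\end{equation}
Indeed, for each prime $p$ we can choose $i$ modulo a power of $p$ so that
$i,i+1,i+2$ have the same $p$-adic valuations as $X,Y,Z$. If $p\mid XYZ$, it is
enough to prescribe the largest of the three valuations. Otherwise $p\ge5$, and
we take $i\equiv1\pmod p$. Do this simultaneously for all primes dividing an
element of $D$, and apply~(\ref{eq:next}) with $k=gi$.

\medskip\noindent{\em Step 4: small elements of $\cB$.}
By Lemma~\ref{lem:reduced}(i), some $d\in B$ is not divisible by $m$. Hence
$g\le\gcd(m,d)\le m/3$. It follows that $2g,4g\notin\cA$, and that
$6g,12g\notin\cA$ unless $m=3g$.

Choose $n\in A$ and $d\in B$ with $\gcd(n,d)=g$, taking $n=m$ if $m=3g$. We may
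assume that $n$ and $d$ are minimal under divisibility in $A$ and $B$, so that
$n\in\cA$ and $d\in\cB$. Put $X=d/g$ and $Y=n/g$. If $3\mid XY$, apply
(\ref{eq:triple}) with $Z=2$ or $Z=4$, whichever is admissible. Otherwise
$m\ne3g$, and (\ref{eq:triple}) gives $gZ\in\cB$ for $Z=6$ or $Z=12$. In that
case apply~(\ref{eq:triple}) again, to $(6,Y,4)$ or $(12,Y,2)$. Either way,
\begin{equation}
2g\in\cB \quad\mbox{or}\quad 4g\in\cB .                \label{eq:small}
\end{equation}
Thus some element of $B$ divides $4g$. Its greatest common divisor with $m$
divides $g$ and is at least $g$. So $m=vg$ for an odd integer $v\ge3$.

We show next that
\begin{equation}
m-g\notin\cS \quad\mbox{and}\quad m+g\notin\cS .       \label{eq:neighbours}
\end{equation}
Both numbers are even and lie strictly between $0$ and $2m$, so neither is in
$\cA$. Since $m\in\cA$, (\ref{eq:next}) shows that if one is in $\cB$ then both
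are. By~(a), $m$ is then the only point of $\cS$ between them. Hence
$f_{m-g}f_{m+g}>0$, whereas $e_{m-g}e_{m+g}<0$ by~(\ref{eq:Ealt}). This
contradicts the first assertion of Lemma~\ref{lem:local}, and
proves~(\ref{eq:neighbours}).

\medskip\noindent{\em Step 5: the contradiction.}
Let $\{Z,Z'\}=\{v-1,v+1\}$, where $4\mid Z$. If $3\mid v$, then $(2,v,Z)$ and
$(4,v,Z')$ are admissible, and (\ref{eq:triple})--(\ref{eq:neighbours}) are
inconsistent. So $3\nmid v$. Now $(2,v,12)$, $(4,v,6)$ and their reversals are
admissible, and none of $2g,4g,6g,12g$ is in $\cA$. Hence
$\beta(2g)=\beta(12g)$ and $\beta(4g)=\beta(6g)$. One of $(2,v,Z)$ and $(6,v,Z)$
is admissible, so $2g$ and $6g$ are not both in $\cB$. With~(\ref{eq:small}),
this gives
\begin{equation}
\beta(2g)=\beta(12g) \ne \beta(4g)=\beta(6g).          \label{eq:pattern}
\end{equation}

Let $B'$ and $B''$ consist of the elements of $B$ congruent to $2$ and to $0$
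modulo~$4$. Let $\beta'$ and $\beta''$ be the indicator functions of $S(B')$ and
$S(B'')$. For odd $k$ we have
\[ \beta'(4k)=\beta(2k), \qquad \beta''(4k)\equiv\beta(2k)+\beta(4k)\pmod2. \]
By~(\ref{eq:pattern}), both $4g$ and $12g$ lie in $S(B'')$, and exactly one of
them lies in $S(B')$. But Lemma~\ref{lem:corr}, applied to the flat product
$E(x^{1/2})$, shows that $S(B'')$ is either contained in $S(B')$ or disjoint
from it. This contradiction proves the Theorem. \QED

The finiteness of the product matters here. Gauss's identity
\[ \prod_{n\ge1}u_n(x) = 1+2\sum_{k\ge1}(-1)^kx^{k^2} \]
gives an infinite product with alternating coefficients for which $D$ is not a
chain.

\section{Additive Relations Among Divisors}
\label{sec:div}

We now turn the failure of Condition~G into a property of $N$ alone.

\begin{theorem}\label{thm:divisors}
Let $N$ be exceptional. Then $N$ is even, and $N/2$ has a divisor $n$ with the
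following properties.
\begin{enumerate}
\item $n$ has at least two distinct odd prime factors.
\item For each prime $p\mid n$ there is an integer $n'>n$, not divisible by $p$
and having at least two distinct odd prime factors, such that $n'$ and $n+n'$
both divide $N/2$.
\end{enumerate}
\end{theorem}

\Proof
By Lemma~\ref{lem:product} there is an alternating product $F$, with $c_n=0$
unless $n\mid N$, for which $D$ is not a chain. Choose one for which the sum of
the elements of $D$ is least.

If $\lambda=\gcd D>1$, then Lemma~\ref{lem:first} shows that $F(x^{1/\lambda})$
is a smaller example. If $1\in D$, consider the product $u_1(x)F(-x)$. It is
alternating, because division by $1-x$ gives $F(-x)/(1+x)$. Its exponents are odd
precisely on $D\setminus\{1\}$, so it too is a smaller example. Hence $F$ is
reduced. By Theorem~\ref{thm:key} it violates Condition~G, and in particular
$g>1$.

We claim that $d/\Lambda$ has at least two distinct odd prime factors for every
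$d\in B$.

Suppose first that $\Lambda=2$, and that the claim fails for $d$. Then the
numbers $\gcd(n,d)$, $n\in A$, are powers of a single prime, and each is at
least $g$. The smallest of them divides every element of $A$. This would imply
Condition~G.

Suppose next that $\Lambda>2$. Since $g>1$, some prime $p$ divides both $m$ and
$d$. By Lemma~\ref{lem:reduced}(iii), there is an element $j\in A$ coprime to
$p\Lambda$, and some prime $q$ divides both $j$ and $d$. The primes $p$ and $q$
are odd and distinct, and neither divides $\Lambda$. This proves the claim.

By Lemmas~\ref{lem:first} and~\ref{lem:corr}, $G(x)=E(x^{1/\Lambda})$ is a flat
product. The set $D(G)=\{d/\Lambda : d\in B\}$ has greatest common divisor $1$.
Every index with a nonzero exponent in $G$ divides $N/\Lambda$, which divides
$N/2$. Take $n=\min D(G)$. For a prime $p\mid n$, let $n'$ be the least element
of $D(G)$ not divisible by $p$. By Lemma~\ref{lem:first}, the exponent of
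$u_{n+n'}$ in $G$ is nonzero, so $n+n'$ divides $N/2$. \QED

One of $n$, $n'$, $n+n'$ is even, so an exceptional $N$ is divisible by $4$ and
by two distinct odd primes. Thus Theorem~\ref{thm:divisors} covers the families
of lengths listed in the Introduction. Its main force comes from the second
property, which holds for few integers, as we now show.

\section{Exceptional Lengths}

\begin{theorem}\label{thm:density}
The exceptional lengths have upper density less than $1/50$. Thus, for a set of
$N$ of lower density greater than $0.98$, every cyclotomic Littlewood polynomial
of length $N$ has the form~(\ref{eq:standard}).

Moreover, let $y$ be a positive integer. Among the lengths having no odd prime
factor $p\le y$, the exceptional ones have relative upper density at most
$3/(8y)$.
\end{theorem}

\Proof
Let $N$ be exceptional, and take $n$ as in Theorem~\ref{thm:divisors}. Let
$q\ge5$ be the largest prime factor of $n$, and let $n'$ correspond to $q$.
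Write $n=\gamma a$ and $n'=\gamma b$, where $\gamma=\gcd(n,n')$. Then $a<b$ and
$q\mid a$, and $a$, $b$, $a+b$ are pairwise coprime. Hence
\begin{equation}
2\gamma\,ab(a+b) \mid N .                              \label{eq:multiple}
\end{equation}

For $a\ge3$, a telescoping sum gives
\[ R(a) = \sum_{\substack{b>a\\ \gcd(a,b)=1}}\frac1{ab(a+b)}
        = \frac1{a^2}\sum_{\substack{a<b<2a\\ \gcd(a,b)=1}}\frac1b . \]
In the last sum, pair $b$ with $3a-b$. Since $1/b+1/(3a-b)\le3/(2a)$, we obtain
\begin{equation}
R(a) \le \frac{3\varphi(a)}{4a^3},                     \label{eq:R}
\end{equation}
with $\varphi$ denoting Euler's function. In particular $\sum R(a)$ converges.
At most $X/(2ab(a+b))$ integers $N\le X$ satisfy~(\ref{eq:multiple}) for a given
pair $(a,b)$. The tail of the sum is therefore uniformly small, and we may bound
upper densities by adding the densities belonging to the separate pairs.

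We prove the second assertion first. If $N$ has no odd prime factor $p\le y$,
then $a\ge q>y$. Among such $N$, the multiples of $2ab(a+b)$ have relative
density $1/(2ab(a+b))$ or $0$. By~(\ref{eq:R}), the total is at most
$\frac38\sum_{a>y}a^{-2}\le3/(8y)$.

For the first assertion we also use the factor $\gamma$. For an odd prime $q$,
put
\[ \theta_q = \prod_{3\le p<q}\left(1-\frac1p\right), \]
where $p$ runs over primes. If $q$ is the only odd prime factor of $a$, then
$\gamma$ has an odd prime factor less than $q$. The same is then true of
$N/(2ab(a+b))$, and the integers with such a factor have density $1-\theta_q$.
Define
\[ w(a) = \begin{cases}
   0          & \mbox{if $a$ has no odd prime factor,}\\
   1-\theta_q & \mbox{if $q$ is the only odd prime factor of $a$,}\\
   1          & \mbox{otherwise.}\end{cases} \]
The pair $(a,b)$ accounts for a density of at most $w(a)/(2ab(a+b))$.

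The multiplicative function $\varphi(a)/a^3$ has sum $\zeta(2)/\zeta(3)$, and
its Euler factor at a prime $q$ is $1+1/(q(q+1))$. The factor at $2$ is $7/6$,
and $w(a)$ depends only on the odd part of $a$. So~(\ref{eq:R}) gives
\[ \sum_{a\ge3} w(a)R(a) \le \frac34\cdot\frac76
   \left(\frac{6\,\zeta(2)}{7\,\zeta(3)}-1
   -\sum_{q\ge3}\frac{\theta_q}{q(q+1)}\right). \]
We have $6\zeta(2)/(7\zeta(3))<1.172943$. By Table~\ref{tab:theta}, the sum over
primes exceeds $0.124340$. Therefore
\[ \sum_{a\ge3} w(a)R(a) < \tfrac78\times0.048603 < 0.04253 . \]

Some pairs in this sum cannot occur. If $a=5$, then $q=5$ and $5\nmid\gamma$, so
$\gamma$ has no odd prime factor other than $3$. Since $n'=\gamma b$ has two odd
prime factors, $b$ is not one of $6,8,9,12,16,18$. As $w(5)=1/3$, we may subtract
\[ \frac13\left(\frac1{330}+\frac1{520}+\frac1{630}+\frac1{1020}
   +\frac1{1680}+\frac1{2070}\right) > 0.00286 . \]
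The upper density of the exceptional lengths is thus less than
\[ \tfrac12(0.04253-0.00286) < \tfrac1{50}, \]
as claimed. \QED

\begin{table}[ht]
\centerline{
\begin{tabular}{|c|c|c||c|c|c|} \hline
$q$ & $\theta_q$ & $\theta_q/(q(q+1))$ &
$q$ & $\theta_q$ & $\theta_q/(q(q+1))$ \\ \hline
3  & 1.000000 & 0.083333 & 17 & 0.383616 & 0.001253 \\
5  & 0.666666 & 0.022222 & 19 & 0.361050 & 0.000950 \\
7  & 0.533333 & 0.009523 & 23 & 0.342048 & 0.000619 \\
11 & 0.457142 & 0.003463 & 29 & 0.327176 & 0.000376 \\
13 & 0.415584 & 0.002283 & 31 & 0.315894 & 0.000318 \\ \hline
\end{tabular}}
\caption{Terms of the sum over primes, rounded down}
\label{tab:theta}
\end{table}

We know of no exceptional length. Condition~G enters the proof of
Theorem~\ref{thm:key} at just one point, in the equality $\rho_k=\alpha(k+g)$ of
Step~1. If Theorem~\ref{thm:key} could be proved without Condition~G, the
reduction at the start of the proof of Theorem~\ref{thm:divisors} would give the
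conjecture for every length.

\end{document}
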